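\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\lcp}{lcp}

\begin{document}
\title{Simpler On-line Indexing for General Alphabets\\ via Random Block Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In on-line \emph{Text Indexing} a text arrives one character at a time and must be searchable
at every moment. Kopelowitz (FOCS 2012) showed that a suffix tree can be maintained in this
setting in $O(\log\log n+\log\log|\Sigma|)$ worst-case expected time per character, where $n$
is the length of the text and $\Sigma$ is the alphabet. His main tool is a data structure for
predecessor search on dynamic subsets of an ordered dynamic list. It has $O(1)$ time order
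queries and $O(\log\log n)$ time predecessor queries in the worst case, and it inserts into
the list in $O(1)$, and into a subset in $O(\log\log n)$, worst-case expected time.

This paper gives a simpler proof of both results, with the same bounds and in linear space.
Earlier constructions spread expensive splits over later updates and must coordinate the
unfinished work. Here every split is completed at once. Each block draws a random capacity, and
a short lemma shows that no insertion is likely to be the one that fills it. Apart from hashing,
AVL trees and x-fast tries, the proof is self-contained. It also allows the subsets to overlap.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Text Indexing} asks for a representation of a text $T$ of length $n$ in which a pattern
can be found in time that depends on the pattern and not on $n$. The classical solution is the
suffix tree. In the \emph{on-line} version the tree must be up to date after each character.
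As is customary, characters are added at the beginning of the text; a text that grows at its
end is indexed in reverse.

Weiner's algorithm~\cite{Weiner73} is on-line, but its bound is amortized. Amir, Kopelowitz,
Lewenstein and Lewenstein~\cite{AKLL05} obtained $O(\log n)$ worst-case time per character, and
Breslauer and Italiano~\cite{BI13} obtained $O(\log\log n)$ for constant alphabets. For a
general integer alphabet $\Sigma$, Kopelowitz~\cite{Kop12} achieved
$O(\log\log n+\log\log|\Sigma|)$ worst-case expected time. Later, Fischer and
Gawrychowski~\cite{FG15} gave a deterministic construction with a larger dependence on
$|\Sigma|$, and Kucherov and Nekrich~\cite{KN17} gave an $O(\log\log n)$ construction for
$|\Sigma|=O(\log^{1/4}n)$; K\"oppl and Kucherov~\cite{KK26} survey these bounds. The recent
real-time index of Kucherov and Nekrich~\cite{KN26} is faster, but does not maintain the full
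topology of the suffix tree.

This paper gives a simpler proof of Kopelowitz's bound (Theorem~\ref{thm:ST}), and of the data
structure theorem on which it rests (Theorem~\ref{thm:polp}). The data structure problem is
described next.

\subsection{Predecessor Search on Subsets of an Ordered List}

\paragraph{Order-Maintenance:} A list $L$ grows by the insertion of a new node after a given
one, and an \emph{order query} asks which of two nodes comes first. Dietz and
Sleator~\cite{DS87} support both operations in constant worst-case time. Bender et
al.~\cite{BCDFZ02} simplified the amortized solution. The worst-case solutions remain
intricate; see Firsov~\cite{Fir26} for a recent machine-checked one.

\paragraph{Predecessor Queries:} For integer keys from a universe of size $U$, the structures
of van Emde Boas~\cite{vEB77} and Willard~\cite{Willard83} find a predecessor in
$O(\log\log U)$ time. They do not apply directly to the nodes of a list, whose integer tags
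keep changing.

\paragraph{The Combined Problem:} In the problem called POLP in~\cite{Kop12}, one also
maintains growing subsets $S_1,\dots,S_k\subseteq L$. A \emph{predecessor query} gives $u\in L$
and $i$, and asks for the last member of $S_i$ at or before $u$. An amortized solution is
implicit in the work of Dietz~\cite{Dietz89}, and Mortensen~\cite{Mor06} gave a solution with
$O(\log^2\log n)$ time operations. For disjoint subsets, Kopelowitz~\cite{Kop12} obtained the
bounds stated in the abstract.

\subsection{The Difficulties}

Solutions to these problems divide lists into blocks, and splitting a block is expensive.
In~\cite{Kop12} a split is a background process, during which queries must remain correct. This
calls for three-phase relabeling, rules for processes that collide, the largest-first splitting
lemma of~\cite{LO88,DS87}, timestamps in the tries, and a joint schedule for the splits in $L$
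and in the subsets. The suffix tree also uses the common prefix structure of~\cite{FG04} and the
dynamic weighted ancestors of~\cite{KL07}.

None of these is used here. The bound to be proved is on the expected time of each operation, so
it is enough that a split costing $O(B)$ falls on any given insertion with probability $1/B$.
Lemma~\ref{lem:split} arranges this, and it is applied at every scale. A second simplification
separates the subsets from the list. The first nodes of all blocks are \emph{copied} into one
short list, where logarithmic update time is affordable, so the blocks of $L$ and those of the
subsets never have to agree.

Several ingredients are borrowed. The reduction in Section~\ref{sec:ST} is Weiner's algorithm
on an Euler tour, as in~\cite{BI13}, with only the reversed suffix links stored, as
in~\cite{KN17}. Tags read off a weight-balanced B-tree~\cite{AV03}, averaged tags inside chunks,
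and buckets are used as in~\cite{DS87,Willard83,Kop12}. Binary search over the levels of a tree
goes back to~\cite{vEB77,Willard83}, and Section~\ref{sec:lcp} uses the shape of an exponential
search tree~\cite{AT07}. Avoiding amortization through random balancing is familiar from
treaps~\cite{SA96}, and random fill has been used to spread out B-tree splits~\cite{GSG19}.
The closest relative of Lemma~\ref{lem:split} is the history-independent partition of Bender,
Farach-Colton, Goodrich and Koml\'os~\cite{BFGK24}, which keeps blocks of size $\Theta(B)$ at
constant expected cost per update and also handles deletions. The contribution here is the short
route from such a guarantee to the two theorems.

\subsection{The Model}

The model is the word RAM with words of $\Omega(\log n)$ bits and constant time random integers.
A character fits in $O(1)$ words, and logarithms are binary. A \emph{worst-case expected} bound
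holds for each single operation of each fixed sequence of operations. Answers are always correct,
so the sequence may also depend on earlier answers. In~\cite{Kop12} only the hashing is
randomized, and the intermediate results on labeling and order-maintenance are deterministic.
Here the blocks are random too, and no bound beyond the expectation is claimed for updates. As in
the theorems of~\cite{Kop12}, there are no deletions.

Besides AVL trees, two standard tools are used.
\begin{itemize}
\item A \emph{dictionary}~\cite{DM90} stores keys of $O(1)$ words in linear space, with $O(1)$
worst-case lookups and $O(1)$ worst-case expected insertions.
\item An \emph{x-fast trie}~\cite{Willard83} built on such dictionaries stores keys from a
universe of size $U$ in $O(\log U)$ words each, with $O(\log\log U)$ worst-case predecessor
queries and $O(\log U)$ worst-case expected insertions. It is needed only for the alphabet.
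\end{itemize}

\section{On-line Suffix Tree Construction}\label{sec:ST}

The text $T$ ends with a terminator $\$\notin\Sigma$ that is smaller than all characters. The
task is to turn the suffix tree of $T$ into that of $\sigma T$. A node is identified with the
string it spells. Recall that the longest common prefix of two nodes is a node, and that if
$\sigma\alpha$ is a node then so is $\alpha$. Each node stores its length, its parent, a
dictionary of its children, and the position of one of its occurrences, counted from the end of
the text. These give the edge labels. The text itself is kept in a growing array.

Let $\bot$ and $\top$ be new symbols, smaller and larger than all others. The \emph{brackets} of
a node $\alpha$ are the strings $\alpha\bot$ and $\alpha\top$. Let $L$ be the list of all
brackets in lexicographic order. This is the Euler tour of the tree, so it records the sorted
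order of the children of each node and of the suffixes. For $\sigma\in\Sigma$ let
\[
S_\sigma=\{x\in L:\ \sigma x\in L\},
\]
where each $x\in S_\sigma$ carries a pointer to $\sigma x$. The map $x\mapsto\sigma x$ is an
order-preserving bijection from $S_\sigma$ onto the brackets that begin with $\sigma$. The list
and the sets have total size $O(n)$, and are kept in the structure of Theorem~\ref{thm:polp}.
The characters that occur in $T$, including $\$$, are kept in the structure of
Corollary~\ref{cor:alphabet}.

For brackets $x,y$, let $\lcp(x,y)$ be the longest common prefix of their nodes. The brackets
that begin with a given string are consecutive in $L$. Hence, for $x\le y\le z$,
\begin{equation}\label{eq:min}
\lcp(x,z)\text{ is the shorter of }\lcp(x,y)\text{ and }\lcp(y,z).
\end{equation}
Theorem~\ref{thm:lcp} returns the node $\lcp(x,y)$ in $O(\log\log n)$ time.

\subsection{Phase 1: Searching in the List}

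If $\sigma$ does not occur in $T$, find the largest $\tau<\sigma$ that does, and insert $\sigma$
into the alphabet structure. The new leaf $\sigma T$ is a child of the root. Its brackets go
immediately after the closing bracket of the root's child that begins with $\tau$. Adding
$T\bot$ and $T\top$ to $S_\sigma$ completes the update.

Otherwise $S_\sigma$ is not empty. It does not contain $T\bot$, since $\sigma T$ is not yet a
node. Find the predecessor $p$ and the successor $q$ of $T\bot$ in $S_\sigma$. At least one of
them exists.

\subsection{Phase 2: Searching in the Tree}

Let $\beta$ be the longer of $\lcp(p,T\bot)$ and $\lcp(T\bot,q)$, ignoring a term that does not
exist.

\begin{lemma}
The longest prefix of $\sigma T$ that occurs in $T$ is $\sigma\beta$.
\end{lemma}
\begin{proof}
A string occurs in $T$ exactly when some bracket begins with it. So for a prefix $\gamma$ of
$T$, the string $\sigma\gamma$ occurs in $T$ exactly when $\gamma$ is a prefix of
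$\lcp(x,T\bot)$ for some $x\in S_\sigma$. By~\eqref{eq:min}, the longest of these strings is
attained at $x=p$ or at $x=q$.
\end{proof}

The new leaf must therefore hang from $\sigma\beta$. To locate this point, find the first member
$r$ of $S_\sigma$ at or after $\beta\bot$. Then $\sigma r$ is the first bracket that begins with
$\sigma\beta$. In other words, $\sigma r=\delta\bot$, where $\delta$ is the highest node that has
$\sigma\beta$ as a prefix. If $r=\beta\bot$ then $\delta=\sigma\beta$. Otherwise $\sigma\beta$
lies inside the edge entering $\delta$.

\subsection{Phase 3: Updating the Tree and the Sets}

If $\sigma\beta$ is not a node, create it on the edge entering $\delta$. Insert its brackets
immediately before $\delta\bot$ and immediately after $\delta\top$, and add $\beta\bot$ and
$\beta\top$ to $S_\sigma$.

Now $\beta\bot\in S_\sigma$ precedes $T\bot$, so $T\bot$ has a predecessor $p'$ in $S_\sigma$.
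Create the leaf $\sigma T$ as a child of $\sigma\beta$. Since $x\mapsto\sigma x$ preserves order,
its two brackets belong immediately after $\sigma p'$. Insert them there, and add $T\bot$ and
$T\top$ to $S_\sigma$.

Theorem~\ref{thm:lcp} requires the $\lcp$ of each new bracket with its two neighbors in $L$. If
the bracket belongs to the node $\nu$, then a neighbor belongs to $\nu$, to a child of $\nu$, to
a sibling of $\nu$, or to the parent of $\nu$. The value is $\nu$ in the first two cases and the
parent of $\nu$ in the others.

Each character thus causes $O(1)$ operations on the auxiliary structures, and these operations
are determined by the text alone. Together with the remaining sections, this proves the main
result.

\begin{theorem}\label{thm:ST}
The suffix tree of a text of length $n$ can be maintained on-line, in $O(n)$ words, in
$O(\log\log n+\log\log|\Sigma|)$ worst-case expected time per character.
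\end{theorem}

\section{Blocks with Random Capacities}\label{sec:blocks}

Consider a list that starts with a single node, its \emph{head}, and grows by insertions. Given
an integer $B\ge1$, divide it into \emph{blocks} of consecutive nodes as follows. Initially there
is one block. A node inserted after $y$ joins the block of $y$.
\begin{quote}
When a block is created, it draws a \emph{capacity} independently and uniformly from
$\{3B+1,\dots,4B\}$. When its size reaches its capacity, it is split into two new blocks of at
least $B$ nodes each.
\end{quote}
Blocks are split in the middle unless stated otherwise, but any fixed rule for choosing the place
is allowed. A new block has at most $3B$ nodes, so it starts below its capacity. Every block has
at most $4B$ nodes, and at least $B$ unless it is the only one. The first node of a block is its
\emph{leader}. A leader remains a leader, and each split creates one more.

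\begin{lemma}\label{lem:split}
In any fixed sequence of insertions, each insertion causes a split with probability at most
$1/B$.
\end{lemma}
\begin{proof}
Fix the insertion of a node $x$, and let $\Lambda$ be the list just after it. Consider a block
$K$ created before this insertion. Its \emph{span} is the part of $\Lambda$ from the leader of
$K$ up to, but excluding, the leader that follows $K$ when $K$ is created (or up to the end of
$\Lambda$ if there is none). Since $\Lambda$ is fixed, the span is determined before the capacity
of $K$ is drawn. Until it is split, $K$ consists of those nodes of its span that have already been
inserted.

A split divides a span into two spans of at least $B$ nodes each. So the blocks whose spans
contain $x$ form a chain, along which the size of the span drops by at least $B$ at each step. At
most one block of the chain has a span whose size is in $\{3B+1,\dots,4B\}$. Call it
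\emph{critical}.

If inserting $x$ splits a block, then at that moment the block is equal to its span. Hence it is
critical, and its capacity equals the size of its span. Whether a block is critical is determined
before its capacity is drawn, and that draw hits the required value with probability $1/B$.
\end{proof}

A first application is the y-fast trie~\cite{Willard83} without amortization.

\begin{cor}\label{cor:alphabet}
A set of integers from a universe of size $U$ can be kept in linear space, with predecessor
queries in $O(\log\log U)$ worst-case time and insertions in $O(\log\log U)$ worst-case expected
time.
\end{cor}
\begin{proof}
Divide the sorted list of keys, with head $-\infty$, into blocks with $B=\lceil\log U\rceil$.
Keep each block in an AVL tree, and the leaders other than the head in an x-fast trie. A search
uses the trie and then one tree. A split builds two trees and inserts one key into the trie. It
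takes $O(B)$ expected time, and happens with probability at most $1/B$.
\end{proof}

\section{Monotonic List Labeling with Colors}\label{sec:label}

This section maintains a list $M$ of at most $N$ nodes, for a known $N\ge 4$, with logarithmic
insertion time. When a node is inserted it may be given one \emph{color}. A \emph{neighbor query}
gives a node $u$ and a color $i$. It must return either the last node of color $i$ at or before
$u$, or the first one after $u$, or report that the color is absent from $M$.

\subsection{The Tree}

Let $H=\lceil\log_4N\rceil+1$. The list is divided into blocks at each of the levels $0,\dots,H$.
At level $0$ every node is a block by itself. Level $j\ge1$ follows Section~\ref{sec:blocks} with
$B=4^{j-1}$. So a block of level $j$ has at most $4^j$ nodes, and level $H$ never splits.

The levels are kept nested: a block of level $j\ge1$ is a union of blocks of level $j-1$, its
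\emph{children}. To this end the levels are updated from the bottom up, and a block is split
after the shortest prefix of its children that holds at least $B$ nodes. A child has at most $B$
nodes, so this prefix has fewer than $2B$ nodes and the rest has more than $B$, as required. A
child that has a sibling has at least $4^{j-2}$ nodes, so a block has at most $16$ children.

Each node $u$ stores an array of pointers to its blocks $K_0(u),\dots,K_H(u)$. It also stores a
\emph{tag} of $H$ digits in base $16$. The digit of weight $16^{j-1}$ is the position of
$K_{j-1}(u)$ among the children of $K_j(u)$. Each block stores its size, its children, and a
dictionary that maps every color present in the block to its first and last node of that color.
This is $O(H)$ words per node of $M$.

\subsection{Queries}

The tags have $O(\log N)$ bits and increase along $M$, so an order query is one comparison.

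For a neighbor query, binary search for the lowest $j$ such that $K_j(u)$ contains color $i$.
This takes $O(\log H)$ dictionary lookups. If there is no such $j$ the color is absent, and if
$j=0$ the answer is $u$. Otherwise $K_{j-1}(u)$ lacks the color, but one of its siblings has it.
If such a sibling exists on the left, return the last node of color $i$ in the nearest one. If
not, return the first node of color $i$ in the nearest one on the right.

\subsection{Insertions}

To \emph{refresh} a block of level $j\ge1$, scan its nodes, reset their level-$j$ pointers and
their digits of weight $16^{j-1}$, and rebuild its dictionary. This takes $O(4^j)$ expected time.

A node $x$ inserted after $y$ gets its own block at level $0$. It copies the tag of $y$ and joins
the blocks of $y$ at all other levels. Refresh $K_1(x)$. Then, for $j=1,\dots,H-1$, if $K_j(x)$
has reached its capacity, split it and refresh the two parts and their parent. Every block that
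is new or whose children changed has been refreshed, so all pointers and tags are now correct.
Finally, if $x$ has a color, update the entry for that color in $K_0(x),\dots,K_H(x)$ by
comparing tags.

The levels below $j$ do not depend on the capacities at level $j$. Once their capacities are
fixed, level $j$ splits by a fixed rule, and Lemma~\ref{lem:split} applies. The expected time is
therefore
\[
O(H)+\sum_{j=1}^{H-1}\frac{O(4^{j+1})}{4^{j-1}}=O(\log N).
\]

\begin{theorem}\label{thm:label}
A colored list $M$ of at most $N$ nodes can be kept in $O(|M|\log N)$ words, with insertions in
$O(\log N)$ worst-case expected time, order queries in $O(1)$ worst-case time, and neighbor
queries in $O(\log\log N)$ worst-case time.
\end{theorem}

\section{Order-Maintenance and Predecessor Queries}\label{sec:POLP}

Let $n$ be the number of insertions made so far into $L$ and into the subsets. For disjoint
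subsets $n=\Theta(|L|)$. Assume for now that a bound $N>n$ is known, with $N\ge4$, and let
$b=\lceil\log N\rceil$.

A dummy head is placed in front of $L$ and is treated as a member of every subset. Each $S_i$ is a
doubly linked list of its own records, in the order of $L$. It is created when first used and is
found through a dictionary. Using Section~\ref{sec:blocks} with $B=b$, divide $L$ into blocks
called \emph{chunks}, and each $S_i$ into blocks called \emph{buckets}. Every node or record
points to its block, and every bucket is kept in an AVL tree.

\subsection{The List of Copies}

The structure of Theorem~\ref{thm:label} holds a list $M$ of \emph{copies} of nodes of $L$.
Initially it contains a copy of the head. Each split adds a copy of the new leader, which is
uncolored for a chunk and has color $i$ for a bucket of $S_i$. A copy points to the leader it was
made for. A node of $L$ may have several copies. Copies are ordered as their originals are, with
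ties broken by time of creation. There are at most $n/b$ splits, so $M$ takes $O(n+\log N)$ words.

Each $u\in L$ stores $m(u)$, the last copy whose original is at or before $u$. Thus, for a copy
$c$ of a node $x$,
\begin{equation}\label{eq:copy}
c\le m(u)\text{ in }M\quad\Longleftrightarrow\quad x\le u\text{ in }L.
\end{equation}
To add a copy $c$ of $x$, insert it into $M$ immediately after $c_0=m(x)$. Then walk along $L$
from $x$, changing $m(\cdot)$ to $c$ for as long as it equals $c_0$. The walk stops at the next
chunk leader at the latest, because that leader has a copy of its own. So adding a copy takes
$O(b)$ expected time.

\subsection{Answering Order Queries}

Inside a chunk, order is kept by averaging. Let $D=2^{4b}$. The nodes of a new chunk get the
local tags $0,D,2D,\dots$. A node inserted later gets the average of the tags of its neighbors,
or, if it is last in the chunk, the preceding tag plus $D$. After $r$ insertions the tags are
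distinct multiples of $D/2^r$. A chunk receives fewer than $4b$ insertions, so the tags are
integers of $O(\log N)$ bits.

Two nodes in one chunk are compared by their local tags. If $u<v$ are in different chunks, then
the leader $x$ of the chunk of $v$ satisfies $u<x\le v$, and so $m(u)<m(v)$ by~\eqref{eq:copy}.
Hence nodes in different chunks are compared by one order query in $M$.

\subsection{Answering Predecessor Queries}

The predecessor of $u$ in $S_i$ lies in the last bucket whose leader is at or before $u$. Make a
neighbor query in $M$ for $m(u)$ and color $i$. If the color is absent, $S_i$ has only one bucket.
Otherwise the answer is a copy $c$ of the leader of some bucket $K$. By~\eqref{eq:copy}, the
required bucket is $K$ if $c\le m(u)$, and is the bucket preceding $K$ otherwise. Search its AVL
tree using order queries. The total time is $O(\log\log N)$. The successor and the strict
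predecessor are at most one step away in the list $S_i$.

\subsection{Insertions}

A node $x$ inserted into $L$ after $y$ joins the chunk of $y$, gets a local tag, and sets
$m(x)=m(y)$. This takes $O(1)$ time. To insert $u$ into $S_i$, find its predecessor and add a
record after it, in the list and in the AVL tree. This takes $O(\log\log N)$ time.

In both cases a block may reach its capacity. The two parts are then built from scratch, with
new local tags or new AVL trees, and a copy of the new leader is added. The capacities of the
chunks and buckets determine the sequence of insertions into $M$, and are independent of the
random choices inside $M$. Conditioned on them, Theorem~\ref{thm:label} applies, and a split takes
$O(b)$ expected time. By Lemma~\ref{lem:split} a split happens with probability at most $1/b$, so
it adds $O(1)$ to the expected time of the insertion.

\paragraph{Removing the bound $N$:} The structure is rebuilt at random times. For $s\ge1$, draw
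$e$ uniformly from $\{2^s,\dots,2^{s+1}-1\}$, and then $N_s$ uniformly from
$\{2^e,\dots,2^{e+1}-1\}$. Start with $N=N_1$. When $n$ reaches $N_s$, draw $N_{s+1}$ and rebuild
with $N=N_{s+1}$ by replaying all $n$ insertions with fresh randomness. The existing nodes of $L$
are reused, so outside pointers remain valid.

Since $2^{2^s}\le N_s<N_{s+1}<2^{2^{s+2}}\le N_s^4$, after the first rebuilding $n<N<n^4$ always
holds. Conditioned on the values $N_s$, the analysis above therefore gives the same bounds in
terms of $n$, and a rebuilding takes $O(n\log\log n)$ expected time. A rebuilding at the $n$th
insertion requires $e=\lfloor\log n\rfloor$ and $s=\lfloor\log e\rfloor$, so its probability is at
most $2^{-s}2^{-e}\le 4/(n\log n)$. It adds $O(1)$ to the expected time of that insertion.

\begin{theorem}\label{thm:polp}
A list $L$ and subsets $S_1,\dots,S_k\subseteq L$, not necessarily disjoint, with
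$n=|L|+\sum_i|S_i|$, can be maintained in $O(n)$ words so that:
(1) an order query takes $O(1)$ worst-case time;
(2) inserting a node after a given node of $L$ takes $O(1)$ worst-case expected time;
(3) inserting a node of $L$ into $S_i$ takes $O(\log\log n)$ worst-case expected time; and
(4) finding the predecessor or successor in $S_i$ of any node of $L$ takes $O(\log\log n)$
worst-case time.
\end{theorem}

\section{Adding Common Prefix Queries}\label{sec:lcp}

It remains to compute $\lcp(x,y)$ on the list $L$ of brackets. This is a lowest common ancestor
query, for which Cole and Hariharan~\cite{CH05} give a constant time solution. Since
$O(\log\log n)$ time suffices here, plain tables can be used instead. Note that the $\lcp$ of two
existing brackets never changes.

\paragraph{The levels:} Let $b_j=2^{\lceil(3/2)^j\rceil}$ and $P_j=b_0b_1\cdots b_{j-1}$, with
$P_0=1$. Then
\begin{equation}\label{eq:growth}
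P_j\ \ge\ 2^{2(3/2)^j-2}\ \ge\ b_j^2/16 .
\end{equation}
Let $L_0=L$. Divide $L_j$ into blocks as in Section~\ref{sec:blocks} with $B=b_j$, and let
$L_{j+1}$ be the list of their leaders. A level is stored only when it has at least two nodes, and
then $|L_j|\le|L|/P_j$. So there are $O(\log\log n)$ levels.

For a block $K$ of $L_j$, let $K^+$ consist of $K$ and the next leader, if there is one. The block
has $O(b_j^2)$ words for a table of $\lcp(x,y)$ over all $x,y\in K^+$, and each node knows its
block and its position there. By~\eqref{eq:min}, the table can be filled in $O(b_j^2)$ time from
the values for consecutive nodes. Level $j$ has at most $1+|L_j|/b_j$ blocks, so
by~\eqref{eq:growth} it takes $O(P_j+|L|/b_j)$ words. As $P_j\le|L|$ on the stored levels, the
sum is $O(|L|)$.

\paragraph{Queries:} An order query tells which bracket is first. Let $x\le y$ be nodes of $L_j$,
starting with $j=0$. If they share a block, read its table. Otherwise let $x'$ be the leader
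following the block of $x$, and let $y'$ be the leader of the block of $y$. Then
$x<x'\le y'\le y$, so by~\eqref{eq:min} the answer is the shortest of $\lcp(x,x')$,
$\lcp(x',y')$ and $\lcp(y',y)$. The first and last are table entries, and the middle one is a
query in $L_{j+1}$. The time is $O(1)$ per level.

\paragraph{Insertions:} A node inserted into $L_j$ comes with its $\lcp$ with each neighbor. It
joins a block $K$, whose table is refilled; no other table is affected. If $K$ splits, the tables
of the two parts are copied from this table, and the new leader is inserted into $L_{j+1}$. Its
neighbors there belong to $K^+$, so the values it needs are in the same table. The work at level
$j$ is $O(b_j^2)$.

The sequence of insertions into $L_j$ depends only on the capacities at lower levels. Applying
Lemma~\ref{lem:split} one level at a time, a given insertion into $L$ reaches $L_j$ with
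probability at most $1/P_j$. By~\eqref{eq:growth}, the expected work is $O(1)$ per level. This
supplies the last component of Theorem~\ref{thm:ST}.

\begin{theorem}\label{thm:lcp}
If every new bracket is given with its $\lcp$ with its neighbors, then $L$ can be maintained in
$O(n)$ words, with insertions in $O(\log\log n)$ worst-case expected time and $\lcp$ queries in
$O(\log\log n)$ worst-case time.
\end{theorem}

\end{document}
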